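\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Conc}[The]{Conclusion}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf Limits of Moishezon Manifolds via the Maximum Principle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short proof of Popovici's theorem that a smooth deformation limit of Moishezon manifolds is Moishezon. Over a disc, and away from a discrete set of fibres, the family carries a fibrewise big line bundle whose transition functions are exponentials of meromorphic functions. The maximum principle shows that the leading coefficient at a pole comes from a real cohomology class, so it can be subtracted. The poles can therefore be removed, and the central fibre carries a big line bundle. The proof uses no Gauduchon metrics, volume estimates, cycle spaces or $\partial\bar\partial$-lemma.}

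\section{Introduction}

Throughout, $\pi:\X\to\Delta$ is a complex analytic family of compact complex manifolds, that is, a proper holomorphic submersion onto a ball $\Delta\subset\C^m$ centred at $0$. The fibres $X_t=\pi^{-1}(t)$ have dimension $n$. We take them to be connected, since the components of $\X$ can be treated separately. A compact complex manifold $Y$ is {\it Moishezon} if there is a modification $\widetilde Y\to Y$ with $\widetilde Y$ a projective manifold. The purpose of this note is to give a simple proof of the following result.

\begin{The}[Popovici]\label{main}
If $X_t$ is Moishezon for all $t\in\Delta\setminus\{0\}$, then so is $X_0$.
\end{The}

This is the main theorem of [Pop10], which followed the case of projective fibres in [Pop09]. The argument given there, like the later ones in [Bar17] and [Pop19], has two stages. First, one puts a smooth family of Gauduchon metrics on the fibres and bounds the volumes of divisors of $X_t$ as $t\to0$. Then Bishop's theorem gives the properness of the components of the relative Barlet space of divisors, from which one deduces a semicontinuity property of the algebraic dimension (see also [Bar15]).

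The simplest treatment of the first stage that we know is due to Rao [Rao26] and Li [Li24].\footnote{Our description of [Rao26] relies on the accounts in [Li24] and [LS26, \S1.2].} A $\bar\partial$-equation is solved with a pole of finite order in $t$, so that the Gauduchon volume takes the form $A(t)+\operatorname{Re}(t^{-N}B(t))$ with $A$ and $B$ smooth. By expanding $B$ and varying the argument of $t$, one sees that a non-negative function of this form is bounded near $0$. Rao applies this to components of the cycle space, and needs only uncountably many Moishezon fibres. Li treats projective fibres and concludes by elliptic compactness.

Another route was proposed by Rao and Tsai [RT21] (see also [Kol22]): construct a line bundle on the total space and use the semicontinuity of $h^0$. The obstruction is a torsion section of $R^2\pi_*\Oc_{\X}$. They dealt with it under an extra hypothesis, namely the constancy of $h^{0,1}(X_t)$ or the existence of a strongly Gauduchon metric on $X_0$. We show directly that the obstruction always vanishes. This replaces both of the stages above and yields the following statement.

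\begin{Prop}\label{bundle}
Suppose that $\Delta\subset\C$ is a disc and that uncountably many fibres $X_t$ are Moishezon. Then there is a holomorphic line bundle on $\X$ whose restriction to every fibre is big.
\end{Prop}

This was conjectured in the introduction of [RT21]. It can also be deduced from Rao's theorem, because $R^2\pi_*\Oc_{\X}$ is locally free once all the fibres are known to be Moishezon. Our contribution is thus the proof, which uses none of the results just discussed.

To deduce Theorem \ref{main}, restrict the family to the disc cut out on $\Delta$ by a complex line through $0$. Proposition \ref{bundle} gives a big line bundle on $X_0$, so $X_0$ is Moishezon.

The choice of an integral class by countability and the propagation of bigness by semicontinuity are as in [Pop09] and [RT21]. The idea of playing the changing sign of a finite-order pole against positivity is the one behind the estimate of Rao and Li. The step that we have not seen elsewhere is to take the order of the pole {\it minimal} and to show that its leading coefficient comes from $H^1(X_0,\R)$. Real classes extend to $\X$ for topological reasons, so the order could be lowered. Only the leading coefficient has to be examined, and no volume has to be bounded.

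\section{Proof of Proposition \ref{bundle}}

From now on $\Delta$ is a disc with coordinate $t$, and functions on $\Delta$ are also viewed as functions on $\X$. Plurisubharmonic (psh) functions are understood to be locally integrable, and $c_1$ is the connecting map of the exponential sequence. We use four classical facts.

\begin{itemize}
\item[(a)] {\it Ehresmann's theorem} (see [Kod86]). The family is $C^\infty$ trivial. Hence the restriction maps $H^k(\X,\Z)\to H^k(X_t,\Z)$ and $H^k(\X,\R)\to H^k(X_t,\R)$ are isomorphisms, and $H^2(\X,\Z)$ is countable.

\item[(b)] {\it Grauert's theorems} [GR84, Chapter 10]. The sheaves $R^k\pi_*\Oc_{\X}$ are coherent. As $\Delta$ is Stein, it follows that $H^2(\X,\Oc)=H^0(\Delta,R^2\pi_*\Oc_{\X})$. If $V\subset\Delta$ is open and $L$ is a line bundle on $\pi^{-1}(V)$, then each set $\{t\in V: h^0(X_t,L)\geq d\}$ is analytic in $V$.

\item[(c)] {\it Big line bundles.} A line bundle $L$ on a compact connected $n$-dimensional manifold $Y$ is {\it big} if its Iitaka dimension is $n$. By [Uen75, Theorem 8.1], this means that for some integer $q\geq1$,
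\begin{equation}\label{big}
h^0(Y,L^{qp})\geq p^n\qquad\text{for all } p\geq1.
\end{equation}
The manifold $Y$ is Moishezon if and only if it carries a big line bundle [MM07, Theorem 2.2.15]. In that case the bigness of $L$ depends only on $c_1(L)$. Indeed, this holds on projective manifolds [Laz04, Corollary 2.2.8], and pulling back to $\widetilde Y$ does not change the spaces of sections.

\item[(d)] {\it Compactness of psh functions} (see [H\"or90, Theorem 4.1.9]). A sequence of psh functions on a ball that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a psh function.
\end{itemize}

By a {\it product cover} we mean a countable open cover $(U_j)$ of $\X$ by charts $U_j\simeq B\times D_j$ in which $\pi$ is the second projection, where $B\subset\C^n$ is a ball and $D_j\subset\Delta$ is a disc. Every open cover is refined by a product cover. The $U_j$ are Stein, so the alternating \v{C}ech complex of a product cover computes coherent cohomology. We write $\delta$ for its differential.

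\begin{Def}
Let $h=(h_{jk})$, $h_{jk}\in\Oc(U_j\cap U_k)$, be a $1$-cochain on a product cover. We call $h$ {\bf pseudo-effective on $X_t$} if there are psh functions $\varphi_j$ on $U_j\cap X_t$ such that
\begin{equation}\label{psef}
\varphi_k=\varphi_j+\im h_{jk}\qquad\text{on } U_j\cap U_k\cap X_t.
\end{equation}
\end{Def}

The next lemma is the \v{C}ech form of two familiar facts: pseudo-effectivity passes to limits, and the pseudo-effective cone contains no line.

\begin{Lem}\label{lem}
{\rm(i)} The set of $t\in\Delta$ such that $h$ is pseudo-effective on $X_t$ is closed.

{\rm(ii)} Suppose that $h|_{X_a}$ is a cocycle and that both $h$ and $-h$ are pseudo-effective on $X_a$. Then the class of $h|_{X_a}$ lies in the image of $H^1(X_a,\R)\to H^1(X_a,\Oc)$.
\end{Lem}

\noindent{\it Proof.} (i) Let $t_\nu\to a\in\Delta$ and let $(\varphi_j^\nu)$ satisfy (\ref{psef}) on $X_{t_\nu}$. Take a partition of unity $(\chi_j)$ subordinate to $(U_j)$. Averaging (\ref{psef}) with the weights $\chi_j$ gives
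$$\varphi_k^\nu=u_\nu+\rho_k,\qquad\text{where}\quad u_\nu=\sum_j\chi_j\varphi_j^\nu,\quad \rho_k=\sum_j\chi_j\im h_{jk}.$$
The function $\rho_k$ is smooth on $U_k$ and independent of $\nu$. So $u_\nu$ is upper semicontinuous on $X_{t_\nu}$ and attains its maximum at some point $x_\nu$. For each $\nu$, subtract this maximum from all the $\varphi_k^\nu$. Then $\varphi_k^\nu\leq\rho_k$, with equality at $x_\nu$ whenever $x_\nu\in U_k$. Since $\pi$ is proper, we may assume that $x_\nu\to x\in X_a$.

Consider the charts $U_k$ that meet $X_a$. In each of them, for $\nu$ large, $\varphi^\nu_k$ is a psh function on $B$. By (d), along a diagonal subsequence each sequence $(\varphi_k^\nu)_\nu$ either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}(B)$ to a psh function $\varphi_k$, which we view on $U_k\cap X_a$. In a chart containing $x$ the second case occurs, because $\varphi_k^\nu(x_\nu)\to\rho_k(x)$.

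Now integrate (\ref{psef}) over $X_{t_\nu}$ against any smooth, fibrewise non-negative $2n$-form with compact support in $U_j\cap U_k$, and let $\nu\to\infty$. This shows that if $U_j\cap U_k$ meets $X_a$ and the second case occurs for $j$, then it occurs for $k$, and the limits satisfy (\ref{psef}) almost everywhere. They then satisfy it everywhere, both sides being psh. As $X_a$ is connected, the second case occurs in all our charts. Thus $h$ is pseudo-effective on $X_a$.

(ii) Let $(\varphi_j)$ and $(\psi_j)$ satisfy (\ref{psef}) on $X_a$ for $h$ and $-h$ respectively. The sums $\varphi_j+\psi_j$ glue to a psh function on $X_a$, which is constant by the maximum principle. So both $\varphi_j$ and $-\varphi_j$ are psh, that is, $\varphi_j$ is pluriharmonic. Hence $\im h|_{X_a}$ is a coboundary in the sheaf $\mathcal P$ of real pluriharmonic functions on $X_a$. The claim follows from the cohomology sequence of
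$$0\longrightarrow\R\longrightarrow\Oc_{X_a}\xrightarrow{\ \im\ }\mathcal P\longrightarrow0.\eqno\Box$$

\vspace{1ex}

We now construct the line bundle, at first away from a discrete set of fibres. For $a\in\Delta$, multiplication by $t-a$ on $\Oc_{\X}$ is injective with cokernel $\Oc_{X_a}$. This gives an exact sequence
\begin{equation}\label{les}
H^1(\X,\Oc)\to H^1(X_a,\Oc)\xrightarrow{\ \beta\ }H^2(\X,\Oc)\xrightarrow{\ t-a\ }H^2(\X,\Oc)\to H^2(X_a,\Oc).
\end{equation}

By (a) and (c), there are a class $c\in H^2(\X,\Z)$ and an uncountable set $E\subset\Delta$ such that $c|_{X_a}$ is the first Chern class of a big line bundle for every $a\in E$. Put $\F=R^2\pi_*\Oc_{\X}$ and let $\sigma$ be the image of $c$ in $H^2(\X,\Oc)=H^0(\Delta,\F)$. For $a\in E$ we have $\sigma|_{X_a}=0$ by the exponential sequence, so $\sigma$ is divisible by $t-a$ by (\ref{les}).

The quotient of $\F$ by its torsion is locally free, since $\Delta$ is a smooth curve. The image of $\sigma$ in this vector bundle vanishes on $E$, hence identically. Thus $\sigma$ is a torsion section, and its annihilator is a non-zero coherent ideal of $\Oc_\Delta$. By the Weierstrass theorem, this ideal is generated by one function $g\in\Oc(\Delta)$, $g\not\equiv0$. So, for $f\in\Oc(\Delta)$,
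\begin{equation}\label{min}
f\sigma=0\quad\Longleftrightarrow\quad g\text{ divides }f.
\end{equation}

Represent $c$ by an integral cocycle $(c_{jkl})$ on a product cover. Since $g\sigma=0$, there is a holomorphic $1$-cochain $h$ such that
\begin{equation}\label{dh}
(\delta h)_{jkl}=h_{kl}-h_{jl}+h_{jk}=g\,c_{jkl}.
\end{equation}
Let $V=\{t\in\Delta:g(t)\neq0\}$, a connected open set with discrete complement. By (\ref{dh}), the functions $\exp(2\pi i\,h_{jk}/g)$ are the transition functions of a line bundle $L$ on $\pi^{-1}(V)$, and $c_1(L)$ is the restriction of $c$.

By (c), $L$ is big on $X_t$ for all $t\in E\cap V$. Hence a single integer $q$ satisfies (\ref{big}) for uncountably many $t\in V$. For each $p\geq1$, the set $\{t\in V:h^0(X_t,L^{qp})\geq p^n\}$ is then uncountable, and analytic by (b), so it equals $V$. We have reached the following.

\begin{Conc}\label{conc}
For every $t\in V$, the line bundle $L|_{X_t}$ is big and $L^q|_{X_t}$ has a non-zero section.
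\end{Conc}

\noindent{\it End of proof of Proposition \ref{bundle}.} It remains to show that $V=\Delta$. Suppose, on the contrary, that $g(a)=0$ for some $a\in\Delta$.

Let $t\in V$ be a point at which $g$ is real. A non-zero section of $L^q|_{X_t}$ is given by holomorphic functions $s_j$ on $U_j\cap X_t$ with $s_j=\exp(2\pi i\,q\,h_{jk}/g(t))\,s_k$. The psh functions
$$\varphi_j=\frac{|g(t)|}{2\pi q}\,\log|s_j|\qquad\text{therefore satisfy}\qquad\varphi_k=\varphi_j+\frac{|g(t)|}{g(t)}\,\im h_{jk}.$$
So $h$ is pseudo-effective on $X_t$ when $g(t)>0$, and $-h$ is pseudo-effective on $X_t$ when $g(t)<0$. By the open mapping theorem, points of both kinds accumulate at $a$. By Lemma \ref{lem}(i), both $h$ and $-h$ are pseudo-effective on $X_a$.

Since $g(a)=0$, equation (\ref{dh}) shows that $h|_{X_a}$ is a cocycle. By Lemma \ref{lem}(ii), its class $\eta\in H^1(X_a,\Oc)$ comes from $H^1(X_a,\R)$, hence from $H^1(\X,\R)$ by (a). In particular $\eta$ is the restriction of a class in $H^1(\X,\Oc)$, so $\beta(\eta)=0$ in (\ref{les}). On the other hand, $\beta(\eta)$ is computed by lifting the cocycle to a cochain on $\X$, applying $\delta$ and dividing by $t-a$. With the lift $h$, equation (\ref{dh}) gives
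$$0=\beta(\eta)=\Big[\frac{\delta h}{t-a}\Big]=\frac{g}{t-a}\,\sigma.$$
By (\ref{min}), $g$ divides $g/(t-a)$, which is impossible. Hence $V=\Delta$. The line bundle $L$ is thus defined on all of $\X$, and it is big on every fibre by Conclusion \ref{conc}.\hfill$\Box$

\vspace{4ex}

\noindent{\bf References.}

{\small\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Bar15] D. Barlet --- {\it Two Semi-continuity Results for the Algebraic Dimension of Compact Complex Manifolds} --- J. Math. Sci. Univ. Tokyo {\bf 22} (2015), 39--54.

[Bar17] D. Barlet --- {\it Gauduchon's Form and Compactness of the Space of Divisors} --- arXiv:1705.01743.

[GR84] H. Grauert, R. Remmert --- {\it Coherent Analytic Sheaves} --- Grundlehren der Math. Wiss. {\bf 265}, Springer (1984).

[H\"or90] L. H\"ormander --- {\it The Analysis of Linear Partial Differential Operators I} --- 2nd ed., Grundlehren der Math. Wiss. {\bf 256}, Springer (1990).

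[Kod86] K. Kodaira --- {\it Complex Manifolds and Deformation of Complex Structures} --- Grundlehren der Math. Wiss. {\bf 283}, Springer (1986).

[Kol22] J. Koll\'ar --- {\it Moishezon Morphisms} --- Pure Appl. Math. Q. {\bf 18} (2022), 1661--1687.

[Laz04] R. Lazarsfeld --- {\it Positivity in Algebraic Geometry I} --- Ergebnisse der Math. {\bf 48}, Springer (2004).

[Li24] M.-L. Li --- {\it Holomorphic Limits of K\"ahler Manifolds} --- arXiv:2409.19957v4.

[LS26] K. Liu, Y. Shen --- {\it Families of Compact Complex Manifolds with a K\"ahler Fibre} --- arXiv:2612.03350.

[MM07] X. Ma, G. Marinescu --- {\it Holomorphic Morse Inequalities and Bergman Kernels} --- Progress in Math. {\bf 254}, Birkh\"auser (2007).

[Pop09] D. Popovici --- {\it Limits of Projective and $\partial\bar\partial$-Manifolds under Holomorphic Deformations} --- arXiv:0910.2032.

[Pop10] D. Popovici --- {\it Limits of Moishezon Manifolds under Holomorphic Deformations} --- arXiv:1003.3605.

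[Pop19] D. Popovici --- {\it Adiabatic Limit and Deformations of Complex Structures} --- arXiv:1901.04087.

[Rao26] S. Rao --- work on deformation limits of Moishezon manifolds (2026), cited as reference [27] in [LS26].

[RT21] S. Rao, I-H. Tsai --- {\it Deformation Limit and Bimeromorphic Embedding of Moishezon Manifolds} --- Commun. Contemp. Math. {\bf 23} (2021); arXiv:1901.10627.

[Uen75] K. Ueno --- {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces} --- Lecture Notes in Math. {\bf 439}, Springer (1975).

}

\end{document}
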